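# One ramified prime for every symmetric and alternating group over $\mathbb F_q(T)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime power $q$, we realize every nontrivial symmetric and alternating group as the Galois group of a geometric extension of $\mathbb F_q(T)$ ramified at exactly one prime. This proves the minimal ramification conjecture of Bary-Soroker, Entin and Fehm for these groups unconditionally. We also prove the conjecture for all products of symmetric groups, and for all products of symmetric and alternating groups in characteristics 2, 3 and 5. Along the way we settle the remaining cases, in characteristic 2, of Abhyankar's arithmetic conjecture for alternating groups.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$. A *cover* is a finite Galois extension of a rational function field over $k$ that is geometric, meaning that $k$ is algebraically closed in it. For a nontrivial finite group $G$, let $r_q(G)$ be the least number of ramified primes in a cover with group $G$. Let $p(G)$ be the subgroup generated by the Sylow $p$-subgroups, and let $d(\cdot)$ denote the minimal number of generators. In analogy with the Boston–Markin conjecture [BM], Bary-Soroker, Entin and Fehm [BEF, Conjecture 1.4] conjectured that
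$$
r_q(G)=\max\{1,\ d((G/p(G))^{\rm ab})\}.\tag{1}
$$
They proved the inequality $\ge$ [BEF, Corollary 3.4].

### Previous results

For $S_n$ and $A_n$ the conjecture predicts a single ramified prime. The best unconditional results known to us are the following.

* [BEF, Theorem 1.6] proves $r_q(S_n)\le2$. It proves $r_q(S_n)=1$ if $p<n-1$, $p=n$, $p=2$, $q\equiv1\pmod 4$, or $q>(2n-3)^2$.
* [BEF, Theorem 1.7] proves $r_q(A_n)\le 2$ if $p>2$ or $k\supseteq\mathbb F_4$, and $r_q(A_n)=1$ in most cases with $2<p\le n$. For $p=2$, using work of Abhyankar, Ou, Sathaye and Yie [Ab92, AOS, AY], it proves $r_q(A_n)=1$ if $k\supseteq \mathbb F_4$, or if $10\ne n\ge8$ and $n\equiv0,1,2,6,7\pmod 8$.
* Entin and Pirani [EP] settled the case $n=p+1$ for odd $p$. Extending [BEF, Theorem 1.8], they proved (1) for products of symmetric and alternating groups all of degree at least $p>2$.
* Shusterman [Sh] and Ellenberg–Shusterman [ES] count minimally ramified covers for general groups $G$, with $q$ coprime to $|G|$ and sufficiently large. In [ES], which treats one ramified prime, $q$ is fixed but must exceed a non-explicit bound depending on $|G|$.

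Three infinite families are not covered by these results:

1. $S_n$ with $p>n$, $q\equiv3\pmod4$ and $q\le(2n-3)^2$;
2. $A_n$ with $p>n\ge 4$, unless $q$ is large in terms of $n$;
3. $A_n$ with $q$ an odd power of 2, for $n=6,7,10$ and for $n\ge4$ with $n\equiv3,4,5\pmod 8$.

In [BEF], the first family and most of the second are obtained conditionally on a function field version of Schinzel's Hypothesis H.

### New results

**Theorem A.** *Let $q$ be any prime power, and let $G=S_n$ with $n\ge2$ or $G=A_n$ with $n\ge3$. Then $r_q(G)=1$, and infinitely many primes occur as the unique ramified prime of a cover with group $G$. If $p>n$, the prime can be taken of degree at most $20$ for $S_n$ and at most $12$ for $A_n$.*

**Theorem B.** *For every $n\ge5$ there is a geometric $A_n$-extension of $\mathbb F_2(T)$ ramified only at $\infty$.*

Abhyankar's arithmetic conjecture [Ab01, §16] says that if $G/p(G)$ is cyclic, then $G$ is the Galois group of a (not necessarily geometric) extension of $k(T)$ unramified outside $\infty$. For $A_n$ in characteristic 2 it is recorded as open in [EP, §1]. Theorem B completes its proof for all symmetric and alternating groups (Corollary 4.5).

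**Theorem C.** *Let $G$ be a nonempty finite product of groups $S_n$ $(n\ge2)$ and $A_n$ $(n\ge 3)$. Let $\nu_1,\nu_2,\nu_3$ be the numbers of factors of the following types:*

* *type I: $S_n$, if $p\ne2$;*
* *type II: $A_3$ or $A_4$, if $p\ne3$;*
* *type III: $A_n$ with $5\le n<p$.*

*Then*
$$\max\{1,\nu_1,\nu_2\}\le r_q(G)\le\max\{1,\nu_1,\nu_2,\nu_3\}.$$
*The lower bound is the right side of (1). In particular, (1) holds for every product of symmetric groups and every $q$. If $p\le5$, it holds for every product of symmetric and alternating groups.*

We do not settle (1) for products with more factors of type III, such as $A_5^m$ with $m\ge2$ and $p\ge7$.

For $p>n$, the main construction of [BEF] has a finite branch point whose degree grows with $n$. Removing the ramification at infinity then requires an irreducible value of a polynomial of large degree. We instead concentrate almost all the ramification in two conjugate points, and the irreducibility problem that remains can be solved over every finite field of odd order. For $p=2$, we compute the Berlekamp discriminant of a two-parameter étale family and trivialize it by a polynomial substitution.

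The new arguments use neither computer calculations nor the classification of finite simple groups. For $2<p\le n$, and for $S_n$ with $p=2$, we quote [BEF, EP], which use the classification when $n=p+2$.

## 2. Base change

We use the following standard facts.

**(F1)** A finite separable extension of $\bar k(t)$ that is unramified outside one point, and tame there, is trivial.

**(F2)** Let $t$ be a rational function of $x$ of degree $n<p$. The Galois closure of $\bar k(x)/\bar k(t)$ is tame. Its group, the *geometric group*, is transitive in $S_n$ and generated by the inertia groups. The cycle type of an inertia generator is the list of multiplicities in the corresponding fibre.

**(F3)** A primitive subgroup of $S_n$ containing a transposition is $S_n$. One containing a 3-cycle, or a cycle of prime length at most $n-3$, contains $A_n$ (Jordan; see [DM, §3.3]). If a cycle preserves a block system, its support either lies in one block or is a union of blocks. In particular, a transitive group containing a $b$-cycle with $b>n/2$ and $\gcd(b,n)=1$ is primitive.

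Let $P\in k[t]$ be irreducible. A *$(P,e)$-cover* is a cover of $k(t)$ that is unramified outside $P$ and $\infty$, and has ramification index $e$ at $\infty$, with $p\nmid e$. The next lemma is the device of [BEF, §4.3], which goes back to Abhyankar.

**Lemma 2.1.** *Let $L/k(t)$ be a $(P,e)$-cover with group $G$, and let $h\in k[T]$ be such that $P(h)$ is irreducible. The base change $t=h(T)$ gives a $(P(h),\,e/\gcd(e,\deg h))$-cover with group $G$.*

*Proof.* Since $P(h)$ is separable, $k(T)/k(t)$ is separable and unramified over $P$. Hence $\bar kL\cap\bar k(T)=\bar k(t)$ by (F1), and the base change is a cover with group $G$. Its index at infinity is given by Abhyankar's lemma [St, Theorem 3.9.1]. ∎

Kummer substitutions and character sums are used to find such $h$ in [BEF, §4.3]. For quartic $P$ they work with no lower bound on $q$.

**Lemma 2.2.** *Let $q$ be odd and let $P\in k[t]$ be irreducible of degree $4$. Suppose every prime factor of $e\ge1$ divides $q^4-1$. Then there is $h\in k[T]$ of degree $e$ with $P(h)$ irreducible.*

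*Proof.* Let $\beta$ be a root of $P$ and put $E=k(\beta)$. Then $P(h)$ is irreducible over $k$ if and only if $h-\beta$ is irreducible over $E$.

Call a prime $\ell\mid q^4-1$ *special* if $\ell=2$ or $\ell\nmid q-1$. Such an $\ell$ divides $(q^4-1)/(q-1)$, so every element of $k^\times$ is an $\ell$-th power in $E$. A character $\chi$ of order $\ell$ of $E^\times=(k[t]/P)^\times$ is therefore an even Dirichlet character. Its $L$-function is a polynomial of degree at most 3 that vanishes at 1. By Weil's theorem its inverse roots have absolute value at most $\sqrt q$ (see [Ro]). The linear coefficient gives
$$\Big|1+\sum_{s\in k}\chi(\beta-s)\Big|\le2\sqrt q<q+1.$$
So there is $s_\ell\in k$ such that $\beta-s_\ell$ is not an $\ell$-th power in $E$.

Start from $h=T$, and treat the prime powers $\ell^j\,\|\,e$ one at a time. Suppose $h-\beta$ is irreducible over $E$, with root $\gamma$. It suffices to find $s\in k$ and $c\in k^\times$ such that $c(\gamma-s)$ is not an $\ell$-th power in $E(\gamma)$. Since $-1$ is a square in $E$, the polynomial $T^{\ell^j}-c(\gamma-s)$ is then irreducible over $E(\gamma)$ [La, VI.9.1], and we replace $h$ by $h(s+T^{\ell^j}/c)$.

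Treat the odd special primes first, and then $\ell=2$. At the start of each of these steps $h$ permutes $k$, because $T^{\ell^j}$ does so when $\ell\nmid q-1$. Take $c=1$ and choose $s$ with $h(s)=s_\ell$. The norm of $\gamma-s$ to $E$ lies in $k^\times(\beta-s_\ell)$, so $\gamma-s$ is not an $\ell$-th power.

Finally treat the odd primes $\ell\mid q-1$. Choose $c_0\in k^\times$ that is not an $\ell$-th power. It is not an $\ell$-th power in $E(\gamma)$ either, because $[E(\gamma):k]=4\deg h$ is prime to $\ell$. Thus one of $\gamma$ and $c_0\gamma$ is not an $\ell$-th power. ∎

## 3. The case $p>n$

In this section $p$ is odd. Fix a nonsquare $\varepsilon\in k$ and put
$$\theta=\sqrt\varepsilon,\qquad K=k(\theta),\qquad Q=t^2-\varepsilon.$$
Every element of $k$ is a square in $K$. A nonsquare of $K$ therefore has the form $\delta(\theta-v)$ with $\delta\in k^\times$ and $v\in k$, and then $Q(v+T^2/\delta)$ is irreducible. So there exist quadratic polynomials $h_0$ with $Q(h_0)$ irreducible.

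**Proposition 3.1.** *Let $p>n$.*

1. *For $n\ge2$, the group $S_n$ has a $(Q,e)$-cover with $e\in\{1,3,5\}$.*
2. *For $n=3,4$, the group $A_n$ has a $(Q,e)$-cover with $e\le3$.*
3. *For $n\ge5$, there is a quadratic $h_0$ with $Q(h_0)$ irreducible such that $A_n$ has a $(Q(h_0),e)$-cover with $e\le3$.*

The proof occupies the rest of this section.

### 3.1. Two families of rational functions

Put $y=x/\theta$. The nontrivial automorphism of $K(x)/k(x)$ sends $y$ to $-y$. Suppose $F,F^*\in K[y]$ are coprime and monic of degree $n$, and that this automorphism sends $F$ to $(-1)^nF^*$. Then
$$\theta^nF=f+\theta c,\qquad \theta^nF^*=f-\theta c,$$
with $f,c\in k[x]$, $f$ monic of degree $n$, and $\deg c<n$. Set
$$t=f/c\in k(x),\qquad W=\frac F{F^*}=\frac{t+\theta}{t-\theta},\qquad \Delta(t)=\operatorname{disc}_x(f-tc).$$
The values $W=0,\infty,1$ correspond to $t=-\theta,\theta,\infty$. Let $L$ be the splitting field of $f-tc$ over $k(t)$.

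**Lemma 3.2.** *Let $n=a+b<p$ be even, where $0<a<b$ are coprime. Suppose either that $4\mid n$ and $-ab$ is a square in $k$, or that $n\equiv2\pmod 4$ and $ab$ is a nonsquare in $k$. Then $A_n$ has a $(Q,3)$-cover.*

*Proof.* Both $a$ and $b$ are odd. Take $F=(y+a)^b(y-b)^a$ and $F^*(y)=F(-y)$. Then
$$\frac{W'}W=\frac{2ab(b^2-a^2)}{(y^2-a^2)(y^2-b^2)}.$$
By this formula and Riemann–Hurwitz, the inertia generators have type $(a,b)$ over $t=\pm\theta$ and are 3-cycles over $t=\infty$. There is no other ramification. All these permutations are even, and the $a$-th power of one of type $(a,b)$ is a $b$-cycle. By (F2) and (F3) the geometric group is $A_n$.

Thus $\Delta$ is a constant times a square in $k[t]$. It remains to show that $\Delta(0)=\operatorname{disc}f$, which is nonzero, is a square. We have $f=g(x^2)$ for a polynomial $g$, and $f(0)=-\varepsilon^{n/2}a^bb^a$. Hence
$$\operatorname{disc}f=(-4)^{n/2}f(0)(\operatorname{disc}g)^2\in-(-\varepsilon)^{n/2}ab\cdot k^{\times2}.$$
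This is a square by hypothesis. ∎

The second family is built from the classical Padé approximants to $((y+1)/(y-1))^b$ at infinity. Let $r\in\{1,2,3\}$, $b\ge r$, $n=b+r<p$ and $\sigma\in\theta k$. Define
$$
R=\begin{cases}
y+\sigma-b,&r=1,\\[3pt]
y^2+\big(\frac\sigma3-b\big)y+\frac{b^2-1-b\sigma}3,&r=2,\\[3pt]
y^3+\big(\frac\sigma5-b\big)y^2+\frac{2b^2-3-b\sigma}5\,y+\frac{(b^2-1)\sigma-b(b^2-4)}{15},&r=3.
\end{cases}
$$
Let $R^*$ be obtained from $R$ by replacing $b$ with $-b$, and put
$$F=(y+1)^bR,\qquad F^*=(y-1)^bR^*.$$
Conjugation changes the signs of $y$ and $\sigma$, so it sends $F$ to $(-1)^nF^*$. We have $F'F^*-F{F^*}'=(y^2-1)^{b-1}\Omega$, where direct expansion gives
$$
\Omega:=(y^2-1)(R'R^*-R{R^*}')-2bRR^*=\kappa_r\,(2r\sigma y+\sigma^2+r^2-b^2),\tag{2}
$$
$$
\kappa_1=-2b,\qquad\kappa_2=\tfrac{2}{9}b(b^2-1),\qquad \kappa_3=-\tfrac2{225}b(b^2-1)(b^2-4).
$$
(For $r=3$ it helps to write $R=(y-b)\big(yz+\frac{b^2-4}{15}\big)+\frac{b^2-1}3z$ with $z=y+\sigma/5$.) Our assumptions give $\kappa_r\neq0$.

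Assume that $\sigma\ne0$ or $b>r$. Then $\Omega(\pm1)=\kappa_r((\sigma\pm r)^2-b^2)\ne0$, so $RR^*$ does not vanish at $\pm1$. A common root of $R$ and $R^*$ would be a double root of $\Omega$, which is impossible. So $F$ and $F^*$ are coprime. By (2) and Riemann–Hurwitz, the ramification of $W$ is exactly as follows:

* index $b$ at $y=-1$ and $y=1$, over $t=-\theta$ and $t=\theta$;
* if $\sigma=0$, index $2r+1$ at $y=\infty$, over $t=\infty$;
* if $\sigma\ne0$, index $2r$ at $y=\infty$, over $t=\infty$, and index 2 at the root $y_0$ of $\Omega$.

### 3.2. Proof of Proposition 3.1(1) and (2)

For $S_2$ take $k(t,\sqrt Q)$.

For odd $n\ge3$ take $r=1$ and $\sigma=0$. The geometric group contains an $(n-1)$-cycle, which is odd, and a 3-cycle. By (F3) it is $S_n$, so $L$ is a $(Q,3)$-cover with group $S_n$.

For even $n\ge8$ take $r=2$ and $\sigma=0$. The geometric group contains an $(n-2)$-cycle, which is odd, and a 5-cycle. The first forces any nontrivial blocks to have size 2, and the second excludes this. By (F3) the group is $S_n$, and $L$ is a $(Q,5)$-cover.

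For $n=4,6$ consider $u=nx^{n-1}-(n-1)x^n$. Its inertia generators over $u=0,1,\infty$ are an $(n-1)$-cycle, a transposition and an $n$-cycle. So its Galois closure is a cover of $k(u)$ with group $S_n$. The unique quadratic subextension is unramified at $u=0$. The quadratic extension given by $u=\varepsilon/(\varepsilon-t^2)$ is ramified at $u=0$ and $u=1$, so it is geometrically disjoint from this cover. By Abhyankar's lemma, base change to $k(t)$ gives a $(Q,n-1)$-cover with group $S_n$. This proves (1).

In (2) we have $p\ge5$, and it suffices to treat $A_4$, since $A_3$ is a quotient of it. If $-3$ is a square in $k$, apply Lemma 3.2 with $(a,b)=(1,3)$. Otherwise use the $S_4$-cover $u=4x^3-3x^4$ above. Its discriminant is $3(u-1)$ modulo squares. Since $-3/\varepsilon$ is a square, the fixed field of $A_4$ is $k(t)$ with $u=1-t^2/\varepsilon$. Over this field we obtain a $(Q,2)$-cover with group $A_4$. ∎

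### 3.3. Proof of Proposition 3.1(3)

Let $5\le n<p$. Choose $r\in\{2,3\}$ so that $b=n-r$ is odd. Then $b\ge3$.

**Lemma 3.3.** *If $\operatorname{disc}R$ is a nonsquare in $K$ for some $\sigma\in\theta k^\times$, then Proposition 3.1(3) holds for $n$.*

*Proof.* Both $R$ and $R^*$ are separable, so the inertia generators over $t=\pm\theta$ are $b$-cycles. By (2), $x_0=\theta y_0$ lies in $k$. Put $v=t(x_0)\in k\cup\{\infty\}$ and $M=k(t,\sqrt\Delta)$.

*The prime $Q$ is inert in $M$.* The completion of $k(t)$ at $Q$ is $K((\pi))$ with $\pi=t+\theta$. By Hensel's lemma, $f-tc=g_1g_2$ over this field, with monic factors
$$g_1\equiv(x+\theta)^b,\qquad g_2\equiv\theta^rR(x/\theta)\pmod\pi.$$
The polynomial $g_1$ defines a totally and tamely ramified extension of degree $b$, which is generated by a $b$-th root of a uniformizer $\varpi$. Modulo squares, $\operatorname{disc}g_1$ is therefore $\pm b^b\varpi^{b-1}$. This is a square, because $b$ is odd and elements of $k$ are squares in $K$. Hence $\Delta$ has the same square class as $\operatorname{disc}g_2$, which is a unit with nonsquare residue. This proves the claim.

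*We have $v\ne\infty$.* Otherwise the inertia generator at $\infty$ is the product of a $2r$-cycle and a transposition. All inertia generators are then even, so $M\subseteq K(t)$. This is impossible, since $Q$ splits in $K(t)$.

The inertia generators are thus $b$-cycles over $\pm\theta$, a transposition over $v$, and a $2r$-cycle over $\infty$.

*The geometric group is $S_n$.* Suppose it has blocks of size $m$ with $1<m<n$. Applying (F3) to a $b$-cycle gives $m\mid\gcd(b,r)$ or $b\le m\le n/2$. In either case $m=r=3$. Consider the action on the set of blocks. The $b$-cycles have odd order and act as even permutations. The transposition acts trivially. The 6-cycle interchanges exactly two blocks. The sign of this action therefore defines a quadratic extension of $\bar k(t)$ ramified only at $\infty$, contrary to (F1). So the group is primitive, and it is $S_n$ by (F3).

Now $M/k(t)$ is ramified exactly at $v$ and $\infty$. Hence $M=k(T)$ with $t=h_0(T)=v+T^2/\delta$ for some $\delta\in k^\times$. Since $Q$ is inert, $Q(h_0)$ is irreducible. The extension $L/M$ is geometric with group $A_n$. Intersecting the inertia groups with $A_n$ shows that it is a $(Q(h_0),r)$-cover. ∎

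The formulas for the discriminants of a quadratic and a cubic give
$$\operatorname{disc}R=\tfrac19D_2(\sigma)\quad(r=2),\qquad \operatorname{disc}R=-\tfrac{b^2-4}{1875}D_3(\sigma)\quad(r=3),$$
where, with $\eta=b^2-9$,
$$
\begin{aligned}
D_2&=\sigma^2+6b\sigma-3(b^2-4),\\
D_3&=\sigma^4+8b\sigma^3+18(b^2+1)\sigma^2-20b\eta\sigma+5\eta^2.
\end{aligned}
$$
The constant factors lie in $k^\times$, so they are squares in $K$.

**Lemma 3.4.** *An element $\sigma$ as in Lemma 3.3 exists if $n$ is odd, if $n=6$, or if $q\ge34$.*

*Proof.* If $n$ is odd, put $D=D_2$. If $n=6$, put $D=D_3/\sigma^2=\sigma^2+24\sigma+180$. If $n\ge8$ is even, put $D=D_3$. We need $s\in k^\times$ such that $D(\theta s)$ is a nonsquare in $K$.

We first show that $D$ is not a square in $\bar k[\sigma]$ and is coprime to $D(-\sigma)$. In the first two cases, the discriminants $48(b^2-1)$ and $-144$ and all the coefficients of $D$ are nonzero, which suffices. In the third case $30b(b^2-1)\eta\ne0$ in $k$. If $D=(\sigma^2+4b\sigma+w)^2$, the linear coefficient gives $w=-5\eta/2$, contradicting $w^2=5\eta^2$. The odd part of $D$ is $4b\sigma(2\sigma^2-5\eta)$. At its roots, the even part takes the nonzero values $5\eta^2$ and $\frac{225}4\eta(b^2-1)$. This proves both assertions.

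Put $N(s)=D(\theta s)D(-\theta s)\in k[s]$. For $s\in k$ this is the norm of $D(\theta s)$, so we need a nonsquare value of $N$. By the previous paragraph, $N$ has no root in $k$ and is not a square in $\bar k[s]$. Its degree is even. Its leading coefficient $\varepsilon^{\deg D}$ and its constant term $D(0)^2$ are squares.

Write $N=N_0N_1^2$ in $k[s]$ with $N_0$ squarefree. The smooth projective curve $z^2=\varepsilon N_0(s)$ is geometrically irreducible, has genus at most $\deg D-1$, and has no rational point over $s=\infty$. Any rational point on it gives $s\in k$ with $N(s)$ a nonsquare, and then $s\ne0$. By the Weil bound, a rational point exists if $q+1>2(\deg D-1)\sqrt q$. This always holds when $\deg D=2$, and it holds for $q\ge34$ when $\deg D=4$. ∎

The remaining cases have $q=p\le31$ and $n$ even with $8\le n<p$. In all but four of them, the following table gives a value of $a$ for which Lemma 3.2 applies to the pair $(a,n-a)$. Each entry is checked by one Legendre symbol. Lemma 2.1, applied with any quadratic $h_0$ such that $Q(h_0)$ is irreducible, then gives the required cover.

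| $p\backslash n$ | 8 | 10 | 12 | 14 | 16 | 18 | 20 | 22 | 24 | 26 | 28 | 30 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 11 | 1 | 3 | | | | | | | | | | |
| 13 | ∗ | 3 | 5 | | | | | | | | | |
| 17 | 3 | ∗ | 5 | 5 | 1 | | | | | | | |
| 19 | 3 | 3 | ∗ | 1 | 1 | 5 | | | | | | |
| 23 | 1 | 3 | 1 | 3 | 1 | 1 | 1 | 1 | | | | |
| 29 | 1 | 3 | 5 | ∗ | 7 | 1 | 3 | 1 | 1 | 3 | 5 | |
| 31 | 3 | 3 | 1 | 1 | 1 | 1 | 7 | 1 | 1 | 5 | 1 | 1 |

In the four starred cases Lemma 3.3 applies, with $b=n-3$ and the following $\sigma$. In each row $\sigma^2$ is a nonsquare modulo $p$, so $\sigma\in\theta k^\times$. The norm of $D_3(\sigma)$ is also a nonsquare.

| $(p,n)$ | $\sigma^2$ | $D_3(\sigma)$ | norm |
|---|---|---|---|
| $(13,8)$ | 2 | $10+\sigma$ | 7 |
| $(17,10)$ | 5 | $13+\sigma$ | 11 |
| $(19,12)$ | 15 | $6+14\sigma$ | 3 |
| $(29,14)$ | 2 | $10+12\sigma$ | 15 |

This completes the proof of Proposition 3.1. ∎

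## 4. Characteristic two

Let $n\ge5$. Write $n=j+\lambda$ with $j=2m+1$ and $\lambda\in\{0,1\}$, so that $m\ge2$. Put $\mu=1$ if $4\mid n$, and $\mu=0$ otherwise. If $\mu=1$, then $m$ is odd and $m\ge3$. Define
$$
\Gamma(Y)=1+UY+\mu Y^{m-1}+VY^m+\lambda Y^{m+1},\qquad f=X^j+\Gamma(X^2)\in\mathbb Z[U,V][X].
$$
The polynomial $f$ is monic of degree $n$. Its reduction $\bar f$ modulo 2 satisfies $\bar f'=X^{2m}$ and $\bar f(0)=1$, so $\operatorname{disc}\bar f=1$. Equations of this kind go back to Abhyankar [Ab92].

**Lemma 4.1.** *The Galois group of $\bar f$ over $\overline{\mathbb F}_2(U,V)$ is $S_n$.*

*Proof.* Write $\bar f=f_0(X)+UX^2+VX^{2m}$. Let $\Sigma$ be the variety of tuples $(U,V,x_1,x_2)$ in which $x_1,x_2$ are distinct roots of $\bar f$. It is finite étale over $\mathbb A^2$, so all its components have dimension 2. On $\Sigma$ we have $x_1x_2\neq0$.

Where $x_1^{m-1}\ne x_2^{m-1}$, the two equations $\bar f(x_i)=0$ can be solved uniquely for $U$ and $V$. This part of $\Sigma$ is isomorphic to an open subset of the plane. On the remaining part, $x_2=\zeta x_1$ with $\zeta^{m-1}=1\ne\zeta$, and
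$$f_0(\zeta x_1)+\zeta^2f_0(x_1)=0.$$
This equation has nonzero constant term, so it allows only finitely many $x_1$. Each gives at most a line of pairs $(U,V)$. Hence $\Sigma$ is irreducible, and the Galois group is 2-transitive.

It remains to find a transposition, and for this we may specialize $V=0$. A root $x$ then satisfies $U=f_0(x)/x^2$, so $dU=x^{j-3}dx$. Over $U=\infty$ lie two places, $x=0$ and $x=\infty$, with ramification indices $2$ and $n-2$. At a pole of order $e$ the different exponent is $\operatorname{ord}(dU)+2e$. So the permutation representation of inertia on the corresponding orbit has Swan conductor $\operatorname{ord}(dU)+e+1$. This equals $j$ at $x=0$ and $\lambda$ at $x=\infty$.

The Swan conductor is the sum of the upper ramification breaks, counted with multiplicity [Ka, Chapter 1]. Thus the nontrivial character on the orbit of size 2 has break $j\ge5$, while all breaks on the other orbit are at most 1. The upper ramification group of index $j$ therefore acts as a transposition. Now apply (F3). ∎

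We determine the quadratic subextension from the discriminant of $f$ modulo 8, following Stickelberger, Swan [Sw] and Berlekamp [Be].

**Lemma 4.2.** *There is $c\in\{0,1\}$ such that $\operatorname{disc}f\equiv1+4B\pmod 8$, where $B=B_0(U)+B_1(U)V+B_2(U)V^2$ and*
$$
\begin{aligned}
B_0&=c+U^{2m+1}+\lambda U^m+\mu(U^{m+2}+U^3),\\
B_1&=U^{m+1}+\mu U^2+\lambda(m+1),\\
B_2&=mU.
\end{aligned}
$$

*Proof.* Work over $\mathbb Z_{(2)}[U,V]$. The roots $\alpha$ of $f$ have product $\pm1$, and $f'(\alpha)=j\alpha^{2m}(1+2g(\alpha)/j)$, where
$$g=X^{1-2m}\Gamma'(X^2)=UX^{1-2m}+\mu(m-1)X^{-3}+mVX^{-1}+\lambda(m+1)X.$$
With $\tau_i=\sum_\alpha g(\alpha)^i$, we obtain
$$
\operatorname{disc}f\equiv\pm j^n\Big(1+\frac{2\tau_1}j+\frac{2(\tau_1^2-\tau_2)}{j^2}\Big)\pmod 8.\tag{3}
$$

Put $s_i=\sum_\alpha\alpha^i$, so that $\sum_{i\ge1}s_{-i}X^i=-Xf'/f$. Let $c_i$ be the coefficient of $Y^i$ in $Y\Gamma'/\Gamma$. We have $f\equiv\Gamma(X^2)\pmod{X^j}$ and $f(X)f(-X)=\Gamma(X^2)^2-X^{2j}$. Therefore, for $1\le i<j$,
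$$s_{-i}=0\ \text{ if $i$ is odd},\qquad s_{-2i}=-2c_i.$$
Also $c_1=U$. If $\lambda=1$, then $s_1=-1$ and $s_2=1-2V$.

It follows that $\tau_1=-\lambda(m+1)$. In $\tau_2$, all cross terms of $g^2$ contribute multiples of 4, and so does the square of $\mu(m-1)X^{-3}$. The other three squares give
$$
\tau_2\equiv\tau_1^2+2\big(U^2c_{2m-1}+mUV^2+\lambda(m+1)V\big)\pmod4.\tag{4}
$$

Put $H=\mu Y^{m-1}+VY^m+\lambda Y^{m+1}$. Over $\mathbb Q[U,V]$,
$$\log\Gamma\equiv\log(1+UY)+\frac H{1+UY}-\frac{H^2}{2(1+UY)^2}\pmod{Y^{2m}}.$$
Multiplying the coefficient of $Y^{2m-1}$ by $2m-1$ gives
$$c_{2m-1}\equiv U^{2m-1}+\mu U^m+U^{m-1}V+\lambda U^{m-2}+\mu(U+V)\pmod 2.$$
Substituting in (4) and (3), we get $\operatorname{disc}f\equiv c'+4(B-c)\pmod 8$ for an odd integer $c'$. Discriminants of monic integer polynomials are $0$ or $1$ modulo 4, so $c'\equiv1\pmod4$. Choose $c$ with $c'\equiv1+4c\pmod 8$. ∎

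From now on, read $B$ modulo 2, and write $\wp(z)=z^2+z$.

**Lemma 4.3.** *If $E\supseteq\mathbb F_2(U,V)$ is a field with $B\in\wp(E)$, then $\operatorname{Gal}(\bar f/E)\subseteq A_n$.*

*Proof.* For indeterminates $\alpha_i$, put $\delta=\prod_{i<i'}(\alpha_i-\alpha_{i'})$ and $\rho=\prod_{i<i'}(\alpha_i+\alpha_{i'})$. The polynomial $\xi=(\delta+\rho)/2$ has integer coefficients and satisfies $\xi^2-\rho\xi=(\delta^2-\rho^2)/4$. Odd permutations send it to $\rho-\xi$.

At the roots of $f$ we have $\delta^2\equiv1+4B\pmod 8$. Hence $\rho=1+2\rho_1$ with $\rho_1\in\mathbb Z[U,V]$. At the roots of $\bar f$, the element $z=\xi+\rho_1$ therefore satisfies $\wp(z)=B$, and odd permutations send it to $z+1$. The hypothesis forces $z\in E$. ∎

### Proof of Theorem B

As a function on $\mathbb F_2^2$,
$$B=c+(1+\lambda)U+\lambda(m+1)V+(1+\mu+m)UV.$$
The coefficient of $U$ is 1 if $n$ is odd, that of $V$ is 1 if $n\equiv2\pmod4$, and that of $UV$ is 1 if $4\mid n$. So this function is nonconstant, and it has a zero $(u_0,v_0)\in\mathbb F_2^2$.

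Put $C=B_1^2+B_2$, a polynomial of degree $2m+2$. Then $B_0(u_0)+C(u_0)v_0=0$. Choose $N\ge1$ such that all roots of $C$ lie in $\mathbb F_{2^N}$, and set
$$\phi=u_0+T^{2^N}+T,\qquad U=\phi^2.$$
Since $B_i(\phi^2)=B_i(\phi)^2$, we have
$$
B\equiv B_0(\phi)+C(\phi)V\pmod{\wp(\mathbb F_2[T,V])}.\tag{5}
$$

We claim that $\wp(z)=B_0(\phi)$ is solvable modulo every prime factor of $C(\phi)\in\mathbb F_2[T]$. Let $\tau$ be a root of $C(\phi)$, and put $w=\phi(\tau)\in\mathbb F_{2^N}$.

* If $w=u_0$, then $C(u_0)=0$, so $B_0(w)=0$.
* If $w\ne u_0$, the equation $\tau^{2^N}=\tau+(w+u_0)$ shows that $\tau$ has degree exactly 2 over $\mathbb F_{2^N}$. So $[\mathbb F_2(\tau):\mathbb F_2(w)]$ is even, and the trace of $B_0(w)$ from $\mathbb F_2(\tau)$ to $\mathbb F_2$ is zero.

In both cases $B_0(w)\in\wp(\mathbb F_2(\tau))$, as claimed. By Hensel's lemma and the Chinese remainder theorem, there are $z_0,V_0\in\mathbb F_2[T]$ with
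$$\wp(z_0)=B_0(\phi)+C(\phi)V_0.$$
Introduce a new variable $Z$ and set
$$V=V_0+Z+C(\phi)Z^2.$$
The right side of (5) becomes $\wp(z_0+C(\phi)Z)$. By Lemma 4.3, the Galois group of $\bar f$ over $\mathbb F_2(T,Z)$ lies in $A_n$.

On the other hand, $\overline{\mathbb F}_2(T,Z)$ is obtained from $\overline{\mathbb F}_2(U,V)$ by adjoining $\phi$, then $T$, then $Z$. The first step is purely inseparable and the other two are abelian. Since $A_n$ is perfect, Lemma 4.1 shows that the Galois group still contains $A_n$. Thus
$$\operatorname{Gal}(\bar f/\mathbb F_2(T,Z))=A_n.$$

By Hilbert's irreducibility theorem for the ring $\mathbb F_2[T]$ [FJ, Theorem 13.3.5 and Proposition 16.1.5], we may specialize $Z$ to an element of $\mathbb F_2[T]$ without changing the Galois group. The result is a monic polynomial in $\mathbb F_2[T][X]$ with discriminant 1 and group $A_n$. Its splitting field is unramified at all finite primes. It is geometric because $A_n$ is perfect. ∎

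### Two complements

**Lemma 4.4.** *Let $p=2$ and let $P\in k[T]$ be a prime of degree divisible by $6$. Then $A_3$ and $A_4$ have covers ramified only at $P$.*

*Proof.* The maximal real subfield of the $P$-th cyclotomic function field is a cyclic cover of degree $(q^{\deg P}-1)/(q-1)$. It is totally ramified at $P$ and unramified elsewhere [Ro, Chapter 12]. Its degree is divisible by 3, so it has a cubic subcover $M$. This settles $A_3$.

Let $\gamma$ generate $\operatorname{Gal}(M/k(T))$, and let $\mathfrak P$ be the prime above $P$. By Riemann–Roch, choose $a\in M$ whose only pole is at $\mathfrak P$, of order prime to 6. Then $\gamma(a)/a$ reduces to a primitive cube root of unity modulo $\mathfrak P$. So $b=a+\gamma a$ has a pole of the same odd order, and $b+\gamma b+\gamma^2b=0$.

The equations $\wp(z)=\gamma^ib$ therefore define a geometric $(\mathbb Z/2)^2$-extension of $M$, ramified only at $\mathfrak P$. It is Galois over $k(T)$, and $\gamma$ permutes its three quadratic subextensions cyclically. Its group over $k(T)$ is thus $A_4$. ∎

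**Corollary 4.5.** *Abhyankar's arithmetic conjecture holds for all symmetric and alternating groups over every finite field.*

*Proof.* Cyclic groups are realized by constant extensions. For odd $p$, the other groups in question have $n\ge p$ and are covered by [EP, Theorem 1]. For $p=2$, the case of $S_n$ is known [Ab92; BEF, §5.3]. For $A_n$ with $n\ge5$, extend constants in Theorem B. For $A_4$, choose $0\ne\alpha\in\mathbb F_{q^3}$ of trace zero over $k$, and adjoin to $\mathbb F_{q^3}(T)$ the roots of $\wp(z)=\alpha^{q^i}T$ for $i=0,1,2$. As in Lemma 4.4, the group over $k(T)$ is $A_4$. ∎

## 5. Proofs of Theorems A and C

A group $G$ is *quasi-$p$* if $G=p(G)$. We quote two results, restated in our terminology.

**(W1)** [BEF, Theorem 5.7; EP, Proposition 2.7]. If $n\ge p$, then $S_n$ has a $(t,e)$-cover for some $e$. If in addition $p$ is odd, then so does $A_n$.

**(W2)** [BEF, Lemma 5.5 and Proposition 5.11]. If finitely many quasi-$p$ groups each have a $(t,e)$-cover for some $e$, then their product has a $(t,1)$-cover.

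The symmetric and alternating groups that are not of type I, II or III are quasi-$p$. Each has a $(t,e)$-cover, by (W1) or by Theorem B with $t=1/T$. Applying (W2), and then Lemma 2.1 with $h=P$, gives the following.

**Lemma 5.1.** *Let $G_0$ be a product of symmetric and alternating groups, none of type I, II or III. For every prime $P\in k[T]$ there is a cover with group $G_0$ unramified outside $P$.* ∎

Call two covers $L_1,L_2$ of $k(T)$ *independent* if $\bar kL_1\cap\bar kL_2=\bar k(T)$. Their compositum is then a cover whose group is the product of the two groups. Two covers are independent if their groups have no common nontrivial quotient. By (F1), they are also independent if no prime ramifies in both.

**Lemma 5.2.** *Let $H$ be a product of groups of types I, II and III, with at most one factor of each type. For infinitely many primes of $k[T]$, there is a cover with group $H$ unramified outside that prime.*

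*Proof.* For $p=2$ only type II occurs, and Lemma 4.4 applies. Let $p$ be odd.

If $H$ has a factor of type III, take $h_0$ from Proposition 3.1(3). Otherwise take any quadratic $h_0$ with $Q(h_0)$ irreducible. Put $P=Q(h_0)$ and $e_0=30/\gcd(30,p)$. By Proposition 3.1 and Lemma 2.1, each factor of $H$ of degree $n<p$ has a $(P,e)$-cover with $e\mid e_0$.

Every prime factor of $e_0$ divides $q^4-1$. For each $i\ge0$, Lemma 2.2 therefore gives a polynomial $g_i$ of degree $2^ie_0$ such that $P_i=P(g_i)$ is irreducible. By Lemma 2.1, each factor of degree $n<p$ has a cover ramified only at $P_i$.

The only other possible factor is $S_n$ with $n\ge p$. Take its $(t,e)$-cover from (W1), and write $e=2^ae'$ with $e'$ odd. The extension $t=t_1^{e'}$ is geometrically cyclic of odd degree, so it is geometrically disjoint from this cover. Base change gives a $(t_1,2^a)$-cover with group $S_n$. For $i\ge a$, Lemma 2.1 with $h=P_i$ turns it into a cover ramified only at $P_i$.

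So for all large $i$, every factor of $H$ has a cover ramified only at $P_i$. The only simple quotient of a factor of type I, II or III is $\mathbb Z/2$, $\mathbb Z/3$ or $A_n$, respectively. Hence the compositum of these covers is a cover with group $H$. ∎

**Proof of Theorem A.** Lemmas 5.1 and 5.2 give covers unramified outside one prime, for infinitely many primes. By (F1), that prime does ramify.

If $p>n$, Proposition 3.1 and Lemma 2.1 give a $(P,e)$-cover with $\deg P=4$, where $e\in\{1,3,5\}$ for $S_n$ and $e\le3$ for $A_n$. Since $p\nmid e$, we have $e\mid q^4-1$. Lemmas 2.2 and 2.1 then give a cover ramified at a single prime of degree $4e$. ∎

**Proof of Theorem C.** We have $(G/p(G))^{\rm ab}\cong(\mathbb Z/2)^{\nu_1}\times(\mathbb Z/3)^{\nu_2}$. So the right side of (1) is $\max\{1,\nu_1,\nu_2\}$, and the lower bound is [BEF, Corollary 3.4].

Put $\nu=\max\{1,\nu_1,\nu_2,\nu_3\}$. Write $G=G_0\times H_1\times\dots\times H_\nu$, with $G_0$ as in Lemma 5.1 and each $H_i$ as in Lemma 5.2. Choose distinct primes $P_1,\dots,P_\nu$ such that $H_i$ has a cover unramified outside $P_i$. The compositum $L$ of these covers is a cover with group $H_1\times\dots\times H_\nu$.

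Let $N$ exceed the number of intermediate fields of $\bar kL/\bar k(T)$. Lemma 5.1, applied to $G_0^N$, gives $N$ pairwise independent covers with group $G_0$, all unramified outside $P_1$. After extending constants to $\bar k$, their nontrivial intersections with $\bar kL$ are distinct. So at least one of these covers is independent of $L$. Its compositum with $L$ is a cover with group $G$, unramified outside $P_1,\dots,P_\nu$. ∎

## References

Numbered statements in [BEF] and [EP] refer to the arXiv versions.

* **[Ab92]** S. S. Abhyankar, *Galois theory on the line in nonzero characteristic*, Bull. Amer. Math. Soc. 27 (1992), 68–133.
* **[Ab01]** S. S. Abhyankar, *Resolution of singularities and modular Galois theory*, Bull. Amer. Math. Soc. 38 (2001), 131–169.
* **[AOS]** S. S. Abhyankar, J. Ou, A. Sathaye, *Alternating group coverings of the affine line for characteristic two*, Discrete Math. 133 (1994), 25–46.
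* **[AY]** S. S. Abhyankar, I. Yie, *Small degree coverings of the affine line in characteristic two*, Discrete Math. 133 (1994), 1–23.
* **[BEF]** L. Bary-Soroker, A. Entin, A. Fehm, *The minimal ramification problem for rational function fields over finite fields*, IMRN 2023, no. 21, 18199–18253; arXiv:2106.09126.
* **[Be]** E. R. Berlekamp, *An analog to the discriminant over fields of characteristic two*, J. Algebra 38 (1976), 315–317.
* **[BM]** N. Boston, N. Markin, *The fewest primes ramified in a $G$-extension of $\mathbb Q$*, Ann. Sci. Math. Québec 33 (2009), 145–154.
* **[DM]** J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
* **[EP]** A. Entin, N. Pirani, *Abhyankar's affine arithmetic conjecture for the symmetric and alternating groups*, J. Pure Appl. Algebra 228 (2024); arXiv:2205.03879.
* **[ES]** J. Ellenberg, M. Shusterman, *Averages of arithmetic functions over conductors of function fields*, arXiv:2601.01242.
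* **[FJ]** M. D. Fried, M. Jarden, *Field Arithmetic*, 3rd ed., Springer, 2008.
* **[Ka]** N. M. Katz, *Gauss Sums, Kloosterman Sums, and Monodromy Groups*, Princeton, 1988.
* **[La]** S. Lang, *Algebra*, revised 3rd ed., Springer, 2002.
* **[Ro]** M. Rosen, *Number Theory in Function Fields*, Springer, 2002.
* **[Sh]** M. Shusterman, *The tamely ramified geometric quantitative minimal ramification problem*, Compos. Math. 160 (2024); arXiv:2211.16983.
* **[St]** H. Stichtenoth, *Algebraic Function Fields and Codes*, 2nd ed., Springer, 2009.
* **[Sw]** R. G. Swan, *Factorization of polynomials over finite fields*, Pacific J. Math. 12 (1962), 1099–1106.
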